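# No prior is non-informative for a covariance matrix beyond dimension √n: sharp limits on credible intervals in multi-response regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scale mixtures of inverse Wishart distributions are popular non-informative priors for a $q\times q$ covariance matrix $\Sigma$, and their posteriors contract at the optimal rate whenever $q=o(n)$. We determine when these priors, or any others, give credible intervals with correct frequentist coverage. If $q=o(\sqrt n)$, the Huang–Wand and matrix-$F$ priors are probability matching for all smooth functionals. Otherwise no sequence of priors, proper or improper, is matching even for the entries of $\Sigma$ and $\Sigma^{-1}$. If $\sqrt n\ll q\le(1-\epsilon)n$, then under every prior some variance $u^T\Sigma u$ or precision $v^T\Sigma^{-1}v$ has a credible interval with worst-case coverage tending to zero, although both quantities have exact confidence intervals. The transition obeys an exact formula. For $q=o(n)$, the smallest sum of the total variation errors for variances and precisions that a prior can achieve is $2\Phi(q/\sqrt{2n})-1+o(1)$.

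## 1. Introduction

Bayesian analysis of multivariate normal and multi-response regression models needs a prior for a covariance matrix, and that prior is usually meant to be non-informative. The conjugate inverse Wishart (IW) family has been criticized in this role, following Gelman (2006), and scale mixtures have been proposed in its place. These include the diagonal scale-mixed IW (DSIW) priors, such as that of Huang and Wand (2013), and the matrix-$F$ prior of Mulder and Pericchi (2018). Sarkar, Khare and Ghosh (2023) showed that the resulting posteriors contract in spectral norm at the rate $\sqrt{q/n}$ when $q=o(n)$, and are inconsistent when $q/n\to\gamma>0$.

A contraction rate does not tell us whether credible intervals can be trusted. The classical test of non-informativity is probability matching: posterior quantiles should also be confidence limits (Welch and Peers, 1963). In growing dimensions, the closest results concern particular priors. Gao and Zhou (2016) proved Bernstein–von Mises theorems under an IW prior for entries and quadratic forms of $\Sigma$ when $q=o(n)$, and of $\Sigma^{-1}$ when $q^2=o(n)$. They showed that the second condition is sharp for their theorem. Sarkar, Khare, Ghosh and Wand (2023) obtained a normal approximation to the whole posterior, under a class of priors including the scale mixtures, when $q^5=o(n)$. These results leave open whether a better prior would work in much higher dimensions.

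The search for one prior that serves all quantities of interest is an old problem. Stein (1959) showed that the flat prior fails for the length of a normal mean. Datta (1996) studied simultaneous matching in fixed dimension, and Berger and Sun (2008) and Berger, Bernardo and Sun (2015) sought "overall" objective priors. For a single credible set, coverage-inducing priors exist in considerable generality (Müller and Norets, 2016; Duanmu, Roy and Smith, 2020). Ritov et al. (2014) give high-dimensional examples in which natural priors fail. The false confidence theorem (Balch, Martin and Ferson, 2019) applies to all priors, but it concerns specially constructed hypotheses and involves no dimension threshold.

We settle the problem for covariance matrices. **A prior that is matching for the entries of $\Sigma$ and $\Sigma^{-1}$ exists if and only if $q=o(\sqrt n)$** (Theorems 4.1 and 5.2). Beyond this threshold, every prior has credible intervals with vanishing coverage (Theorem 5.1). When $q=o(n)$, this happens at most true matrices in a shrinking neighbourhood of the identity, where the scale-mixed posteriors are consistent. The negative results assume no smoothness, invariance or conjugacy, and the prior may depend on $n$.

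The cause is a bias that no prior can remove. At most true values, a posterior draw overestimates a variance and a corresponding precision by a combined relative amount of at least $(2-o(1))q/n$ (Theorem 5.3). The prior can only decide how this amount is shared. It reaches the width $n^{-1/2}$ of a credible interval when $q\asymp\sqrt n$, and Theorem 5.4 gives the exact cost.

Sections 2 and 3 describe the model and the priors. Section 4 contains the positive result and Section 5 the negative ones. Proofs are in Section 6, and Section 7 concludes.

*Notation.* Throughout, $q=q_n\to\infty$, $\limsup q/n<1$, and $\kappa=q/\sqrt n$. For symmetric matrices, $\langle A,B\rangle=\operatorname{tr}(AB)$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We write $K=\Sigma^{-1}$ and $K_0=\Sigma_0^{-1}$. Matrix remainders $O_P(\cdot)$ are in spectral norm. Primes never denote transposes. The constants $c,C$ may change from line to line.

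## 2. Preliminaries and model formulation

Consider the model $Y=XB+E$. Here $Y$ is $(n+p)\times q$, the fixed design $X$ has full column rank $p\ge0$, and the rows of $E$ are i.i.d. $N_q(0,\Sigma)$. Thus $n$ is the number of residual degrees of freedom, and $p=0$ is the i.i.d. model. If $\Sigma_0$ is the true value, the residual covariance matrix $S$ satisfies $nS\sim W_q(n,\Sigma_0)$.

We give $B$ the flat prior. General joint priors are discussed at the end of Section 5. A prior $\pi$ for $\Sigma$ then gives the posterior

$$\Pi_S(dK)\propto e^{-n\langle K,S\rangle/2}\,\mu(dK),\qquad \mu(dK)=|K|^{n/2}\pi(dK).\tag{1}$$

By a *prior* we mean any measure, finite or not, for which (1) can be normalized at every positive definite $S$. We write $P_{\Sigma_0}$ for the joint law of $S$ and one draw $K\sim\Pi_S$. Fix $k_\sigma\in(0,1)$ and let $\mathcal C=\{\Sigma:k_\sigma I\preceq\Sigma\preceq k_\sigma^{-1}I\}$.

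**Definition 2.1 (Matching).** A sequence of priors is *matching* for a family of real functionals if, for every sequence $\Sigma_0\in\mathcal C$ and every sequence $\psi$ from the family, $\Pi_S\{\psi(\Sigma)<\psi(\Sigma_0)\}$ converges in law to the uniform distribution on $(0,1)$.

**Definition 2.2 (Coverage).** Fix $\alpha\in(0,1)$. The equal-tailed $1-\alpha$ credible interval for $\psi$ *covers* if

$$\Pi_S\{\psi(\Sigma)\le\psi(\Sigma_0)\}\ge\alpha/2\quad\text{and}\quad\Pi_S\{\psi(\Sigma)\ge\psi(\Sigma_0)\}\ge\alpha/2 .$$

Its *coverage* is the probability of this event under $\Sigma_0$.

**Definition 2.3 (Regular functional).** A sequence $\psi$ is *regular* at $\Sigma_0$ if there are a constant $C$ and symmetric matrices $H$ with $C^{-1}\le\|H\|_F\le\|H\|_*\le C$ such that

$$|\psi(\Sigma)-\psi(\Sigma_0)-\langle H,\Sigma-\Sigma_0\rangle|\le C\|\Sigma-\Sigma_0\|^2\quad\text{whenever }\|\Sigma-\Sigma_0\|\le C^{-1}.$$

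Entries of $\Sigma$ and $K$, their quadratic forms in unit vectors, correlations and partial correlations are all regular on $\mathcal C$.

## 3. Prior and posterior distributions

### 3.1. The DSIW and matrix-$F$ priors

Both families have the form $\Sigma\mid\Delta\sim IW(\nu+q-1,\Delta)$. In a DSIW prior, $\Delta$ is diagonal with independent entries $\delta_i$ having densities $\pi_i$. The Huang–Wand prior takes $\pi_i$ to be a fixed gamma density with shape $1/2$. In the matrix-$F$ prior, $\Delta\sim W_q(\nu^*,\Psi)$.

### 3.2. Posterior distributions

Put $n'=n+\nu+q-1$. By conjugacy,

$$\Sigma\mid\Delta,S\sim IW(n',\,nS+\Delta).\tag{2}$$

Given $(\Sigma,S)$, the $\delta_i$ of a DSIW prior have densities proportional to $\delta^{(\nu+q-1)/2}e^{-K_{ii}\delta/2}\pi_i(\delta)$. For the matrix-$F$ prior, $\Delta\mid\Sigma,S\sim W_q(\nu+\nu^*+q-1,(K+\Psi^{-1})^{-1})$.

### 3.3. Exact confidence distributions

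For nonzero $u$ and $v$, the pivots $nu^TSu/u^T\Sigma_0u$ and $nv^TK_0v/v^TS^{-1}v$ have the laws $\chi^2_n$ and $\chi^2_{n-q+1}$. Inverting them gives exact confidence distributions for $u^T\Sigma u$ and $v^TKv$:

$$Q^V_u=\text{law of }\frac{n\,u^TSu}{\chi^2_n},\qquad Q^P_v=\text{law of }\frac{v^TS^{-1}v\;\chi^2_{n-q+1}}{n}\qquad\text{given }S .$$

Under the prior $|\Sigma|^{-q}d\Sigma$ of Geisser and Cornfield (1963), the posterior of $u^T\Sigma u$ is $Q_u^V$ for every $u$. Under $|\Sigma|^{-1}d\Sigma$, with $n\ge2q-1$, the posterior of $v^TKv$ is $Q_v^P$ for every $v$. Each family can therefore be handled exactly. The difficulty is to handle both with one prior.

## 4. Valid credible intervals when $q=o(\sqrt n)$

**Assumption 1.** The hyperparameter $\nu>0$ is fixed. For a DSIW prior, there is a fixed $k$ such that every $\pi_i$ is nonincreasing on $(k,\infty)$. For a matrix-$F$ prior, $q-1<\nu^*=O(q)$.

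These are the hyperparameter conditions of Sarkar, Khare and Ghosh (2023).

**Theorem 4.1 (Matching below the threshold).** *Let Assumption 1 hold and $q^2=o(n)$. Under a DSIW or matrix-$F$ prior, $\Pi_S\{\psi(\Sigma)<\psi(\Sigma_0)\}$ is asymptotically uniform for every sequence $\Sigma_0\in\mathcal C$ and every $\psi$ regular at $\Sigma_0$.*

This extends results of Gao and Zhou (2016) to the mixtures. Its role here is to show that the threshold of the next section is attained.

## 5. Failure of every prior when $q\neq o(\sqrt n)$

Let $x$ be an independent uniform unit vector, and put

$$u=K_0^{1/2}x,\qquad v=\Sigma_0^{1/2}x,\qquad \Omega=\Sigma_0^{1/2}K\Sigma_0^{1/2}.$$

Then $u^T\Sigma u=x^T\Omega^{-1}x$ and $v^TKv=x^T\Omega x$, and both have true value $1$. Let $c_V(\Sigma_0)$ and $c_P(\Sigma_0)$ be the coverages for these two functionals, averaged over $x$. If either average is small, some fixed direction has coverage at least as small.

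When $q=o(n)$, we measure sets of true values by the law $w_n$ of

$$\Sigma_0=e^s\Sigma_1,\qquad m\Sigma_1^{-1}\sim W_q(m,I),\qquad s\sim\mathrm{Unif}[0,\rho],\tag{3}$$

where $s$ and $\Sigma_1$ are independent, $m=\lceil\sqrt{nq}\,\rceil$ and $\rho=(q/n)^{1/5}$. This law does not depend on the prior, and under it $\|\Sigma_0-I\|\to0$ in probability. A linear change of variables moves its centre to any other matrix. We write $P_w$ for the joint law of $\Sigma_0\sim w_n$, $S$, $K$ and $x$.

**Theorem 5.1 (Vanishing coverage).** *Consider any sequence of priors and any $\alpha\in(0,1)$.*

*(a) If $q=o(n)$ and $q^2/n\to\infty$, then $\min\{c_V(\Sigma_0),c_P(\Sigma_0)\}\to0$ in $w_n$-probability.*

*(b) If $q/n\to\gamma\in(0,1)$, then $\inf_{\Sigma_0\succ0}\min\{c_V(\Sigma_0),c_P(\Sigma_0)\}\to0$.*

In part (a) the bad direction must be allowed to depend on $\Sigma_0$, because the prior $w_n$ itself has correct average coverage for each fixed direction. The next theorem shows that the threshold is the same for the matrix entries.

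**Theorem 5.2 (Entries).** *(a) If some sequence of priors is matching for the entries of $\Sigma$ and $K$, then $q^2=o(n)$.*

*(b) Suppose that $q^2/n\to\infty$ and the posterior is consistent in spectral norm at $I$. Then there are $j$ and $\Sigma_0$ with $\|\Sigma_0-I\|\to0$ at which the intervals for $\Sigma_{11}$, $K_{11}$ and $K_{1j}$ cover simultaneously with probability tending to zero. Hence one of them has coverage at most $2/3+o(1)$, whatever its nominal level.*

**Theorem 5.3 (Unavoidable bias).** *Let $q=o(n)$. For every sequence of priors and every $\epsilon>0$,*

$$P_w\Big\{u^T\Sigma u+v^TKv\ge2+(2-\epsilon)\frac qn\Big\}\to1 .$$

*The constant is sharp: for the priors in Assumption 1, the sum equals $2+(2+o_P(1))q/n$.*

Define the worst-case error for variances by

$$e_V(\pi)=\sup_{\Sigma_0\in\mathcal C,\ u\ne0}E_{\Sigma_0}\,\mathrm{TV}\big(\text{posterior of }u^T\Sigma u,\ Q_u^V\big).$$

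Define $e_P(\pi)$ in the same way from $v^TKv$ and $Q_v^P$.

**Theorem 5.4 (Exact transition).** *If $q=o(n)$, then*

$$\inf_\pi\{e_V(\pi)+e_P(\pi)\}=2\Phi\Big(\frac q{\sqrt{2n}}\Big)-1+o(1),$$

*where the infimum is over all priors. The Geisser–Cornfield prior attains it asymptotically.*

At $q=\sqrt n$ the limit is already about $0.52$.

**Remark (General priors for $B$).** Let $p=O(n)$, and allow the true coefficient matrix $B_0$ to vary with $\Sigma_0$. Then Theorem 5.2 and the lower bounds in Theorems 5.3 and 5.4 hold for every joint prior on $(B,\Sigma)$ whose posterior is always proper. Indeed, the least squares estimator $\hat B$ is independent of $S$ under each true value, and given $\hat B$ the posterior of $K$ has the form (1). For Theorem 5.2, take $B_0=0$ and apply Lemma 6.2 conditionally on $\hat B$. For the other two, when $\Sigma_0\preceq2I$, draw $B_0$ from the centred matrix normal law with covariances $(X^TX)^{-1}$ and $2I-\Sigma_0$. The law of $\hat B$ then no longer depends on $\Sigma_0$, and we may condition on it.

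## 6. Proofs of the theorems from Sections 4 and 5

We use the following standard facts.

**(F1)** If $A\sim W_q(r,I)$ with $r\ge q$, then $\|A/r-I\|=O_P(\sqrt{q/r})$. Also $\|A/r-I\|_F^2=(1+o_P(1))q^2/r$, and $|(A/r-I)x|^2=(1+o_P(1))q/r$ for a unit vector $x$. These follow from the usual norm bound (Vershynin, 2018) and Bartlett's decomposition.

**(F2)** Let $A\sim W_q(r,T/r)$, with $\limsup q/r<1$ and $\|T\|+\|T^{-1}\|=O(1)$. Then $EA^{-1}=rT^{-1}/(r-q-1)$ and $\operatorname{Var}\langle H,A\rangle+\operatorname{Var}\langle H,A^{-1}\rangle\le C\|H\|_*^2/r$ (Gupta and Nagar, 2000, Chapter 3).

**(F3)** A quadratic polynomial $f$ of a standard Gaussian vector $g$ satisfies $P\{|f|\le t(Ef^2)^{1/2}\}\le C\sqrt t$ (Carbery and Wright, 2001). Writing $x=g/|g|$, we get

$$P(|x^THx|\le b)\le C\Big(\frac{qb}{|\operatorname{tr}H|+\|H\|_F}\Big)^{1/2}+e^{-q/8}.$$

**(F4)** Suppose a law on a convex set has density $e^{-U}$ with $\nabla^2U\succeq aI$. Then $\operatorname{Var}f\le E|\nabla f|^2/a$. Moreover, the $C_\beta/\sqrt a$-neighbourhood of any set of probability at least $\beta$ has probability at least $1-\beta/2$ (Ledoux, 2001).

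**(F5)** By Sudakov's inequality, a subset $\mathcal L$ of a Euclidean space has an $\epsilon$-net of log-cardinality at most $C\epsilon^{-2}(E\sup_{L\in\mathcal L}\langle g,L\rangle)^2$ (Vershynin, 2018).

### 6.1. Five lemmas

The first lemma is a probabilistic form of the monotonicity of the gradient of a log-Laplace transform.

**Lemma 6.1.** *If $\Pi_S(\mathcal K)\ge\beta$ and $\Pi_{S'}(\mathcal K')\ge\beta$, then*

$$\inf_{K\in\mathcal K,\,K'\in\mathcal K'}\langle K'-K,S'-S\rangle\le\frac4n\log\frac1\beta .$$

*Proof.* By (1), multiplying $\Pi_S(dK)\Pi_{S'}(dK')$ by $\exp\{n\langle K'-K,S'-S\rangle/2\}$ gives $\Pi_{S'}(dK)\Pi_S(dK')$, which has total mass one. Integrate over $\mathcal K\times\mathcal K'$. ∎

**Lemma 6.2.** *Let $\|\Sigma_0-I\|\le1/2$, $\|H\|_*\le1$, $a\in\mathbb R$, $\ell>0$ and $\beta\in(0,1)$. For large $n$ and every prior,*

$$P_{\Sigma_0}\Big(\Pi_S\{\langle K,H\rangle\le a\}\ge\beta\ \text{ and }\ \Pi_S\{\langle K,H\rangle\ge a+\ell/\sqrt n\}\ge\beta\Big)\le\frac{C\log(1/\beta)}\ell .$$

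*Proof.* Let $\mathcal D$ be this set of values of $S$. If $S$ and $S+tH$ both lie in $\mathcal D$, Lemma 6.1 gives $|t|\le t_0:=4\log(1/\beta)/(\ell\sqrt n)$.

Let $f$ be the density of $S$. On each line $t\mapsto S+tH$ we have $\sup f\le\int|\partial_Hf|\,dt$. Integrating over the lines gives $P(\mathcal D)\le t_0E|\partial_H\log f(S)|$. Finally,

$$\partial_H\log f=\tfrac{n-q-1}2\langle H,S^{-1}\rangle-\tfrac n2\langle H,K_0\rangle$$

has mean zero and variance at most $Cn$, by (F2). ∎

**Lemma 6.3.** *For each $\eta>0$ there are $\beta,C_1>0$ such that the following hold for large $n$, every prior and every $\Sigma_0$.*

*(a) If $c_V(\Sigma_0)\ge\eta$, then $P_{\Sigma_0}(\log|\Omega|\ge-C_1)\ge\beta$.*

*(b) If $c_P(\Sigma_0)\ge\eta$, then $P_{\Sigma_0}(|\operatorname{tr}(\Omega-I)|+\|\Omega-I\|_F\le C_1\kappa)\ge\beta$.*

*Proof.* By transforming the data and the prior, we may assume $\Sigma_0=I$.

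(a) The event $x^T\Omega^{-1}x\le1$ has joint probability at least $\eta\alpha/2$. So with probability at least $\eta\alpha/4$, its conditional probability given $\Omega$ is at least $\eta\alpha/4$. For such $\Omega$, Markov's inequality gives

$$\eta\alpha/4\le E_g\exp\{-g^T(\Omega^{-1}-I)g/2\}=|\Omega|^{1/2}.$$

(b) Put $\beta_0=\min(\alpha/2,1/4)$. Apply Lemma 6.2 twice, with $H=xx^T$ and a large constant $\ell$. Outside an event of probability $\eta/2$, coverage implies that each of the events $x^T\Omega x\ge1+\ell/\sqrt n$ and $x^T\Omega x\le1-\ell/\sqrt n$ has posterior probability below $\beta_0$.

Hence $|x^T(\Omega-I)x|\le\ell/\sqrt n$ with joint probability at least $\eta/4$. With probability at least $\eta/8$, its conditional probability given $\Omega$ is then at least $\eta/8$. Apply (F3). ∎

The next two lemmas assume $q=o(n)$. Let $d=q(q+1)/2$ and $\mathcal O_r=\{S:\|S-I\|\le r\rho\}$ for $r=1,2$. Put $\bar S=(nS+mI)/(n+m)$. When $s=0$ in (3), we have $P_w(S\in\mathcal O_1)\to1$ and

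$$K_0\mid S\sim W_q\big(n+m,\bar S^{-1}/(n+m)\big).$$

The marginal density of $S$ is then proportional to $|S|^{(n-q-1)/2}|\bar S|^{-(n+m)/2}$. On $\mathcal O_2$ we have $\|\bar S-S\|=O(\rho\sqrt{q/n})$.

Lemma 6.4 says that no posterior can be under-dispersed on a non-negligible set of data. Its proof adapts the classical principle that a positive supersolution bounds the spectral radius of a kernel.

**Lemma 6.4.** *Let $s=0$ and $\epsilon\in(0,1)$. For large $n$, and every measure $\mu$ on the symmetric matrices for which (1) can be normalized,*

$$P_w\big\{S\in\mathcal O_1,\ \|K-S^{-1}\|_F^2\le(1-\epsilon)\kappa^2\big\}\le2e^{-\epsilon^2d/16}.$$

*Proof.* Use the coordinates $y=-\sqrt{n/2}\,S$ and $\theta=\sqrt{n/2}\,K$ in the $d$-dimensional Euclidean space of symmetric matrices, whose norm we write as $|\cdot|$. The posterior is proportional to $e^{\langle\theta,y\rangle}\mu(d\theta)$.

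Let $F(y)=-\frac n2\log\det S$. Then $\nabla F=\sqrt{n/2}\,S^{-1}$, and the Hessian $b\mapsto S^{-1}bS^{-1}$ is within $O(\rho)$ of the identity on $\mathcal O_2$. Put $\delta=\epsilon^2/16$ and

$$\mathcal A=\big\{y\in\mathcal O_1:\ \Pi_S\{|\theta-\nabla F(y)|^2\le(1-\epsilon)d\}\ge e^{-\delta d}\big\}.$$

It suffices to prove $P_w(\mathcal A)\le e^{-\delta d}$. Let $\varphi_t$ be the $N(0,tI_d)$ density, and let $\Lambda(y)=e^{-F(y)}\int e^{\langle\theta,y\rangle}\mu(d\theta)$. All $o(d)$ terms below are deterministic and do not depend on $\mu$.

*Step 1.* Take $y$ and $y'=y+b$ in $\mathcal A$ with $|b|^2\le4d$, and write $z=\theta-\nabla F(y)$. The definition of $\mathcal A$ at $y'$ and Taylor expansion give

$$\frac{\Lambda(y')}{\Lambda(y)}\le e^{\delta d+o(d)}\,E_y\Big[e^{|z|^2/2-|z-b|^2/2}\,\mathbf 1\{|z-b|^2\le(1-\epsilon)d+o(d)\}\Big],$$

where $E_y$ is the posterior expectation at $y$. The indicator is at most $\exp\{\epsilon d/2+o(d)-\epsilon|z-b|^2/(2-2\epsilon)\}$. Also

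$$\int e^{-|z-b|^2/(2-2\epsilon)}\varphi_\epsilon(b)\,db=(1-\epsilon)^{d/2}e^{-|z|^2/2}.$$

Since $\epsilon+\log(1-\epsilon)\le-\epsilon^2/2$, it follows that

$$\int_{y'\in\mathcal A,\ |y'-y|^2\le4d}\frac{\Lambda(y')}{\Lambda(y)}\,\varphi_\epsilon(y'-y)\,dy'\le e^{(\delta-\epsilon^2/4)d+o(d)}.\tag{4}$$

*Step 2.* Let $f$ be the marginal density of $y$. On $\mathcal O_2$,

$$|\nabla\log f|=\sqrt{2/n}\,\big\|\tfrac{n-q-1}2S^{-1}-\tfrac n2\bar S^{-1}\big\|_F=O(\rho q)=o(\sqrt d).$$

So $f$ changes by a factor $e^{o(d)}$ over distances $O(\sqrt d)$ in this convex set. Define

$$k(y,\zeta)=\varphi_{\epsilon/2}(\zeta-y)\,\mathbf 1\{\zeta\in\mathcal O_2,\ |\zeta-y|^2\le d\}.$$

The Gaussian increment changes $S$ by $O_P(\sqrt{q/n})=o_P(\rho)$ in spectral norm. Thus $\int k(y,\zeta)\,d\zeta\ge1/2$ for $y\in\mathcal O_1$. By the Cauchy–Schwarz inequality,

$$\begin{aligned}\frac{P_w(\mathcal A)^2}4&\le\int\Big(\int_{\mathcal A}f(y)k(y,\zeta)\,dy\Big)^2\frac{d\zeta}{f(\zeta)}\\&\le e^{o(d)}\iint_{\mathcal A^2,\ |y-y'|^2\le4d}\min\{f(y),f(y')\}\,\varphi_\epsilon(y-y')\,dy\,dy'.\end{aligned}$$

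The last integrand is symmetric, so restricting to $\Lambda(y')\ge\Lambda(y)$ loses at most a factor of two. By (4), the right side is at most $P_w(\mathcal A)e^{-3\delta d+o(d)}$. This proves the claim. ∎

Let $\lambda_i$ be the eigenvalues of $\Omega$, and define

$$h=\sum_i\min\{(\lambda_i-1)^2,|\lambda_i-1|\},\qquad M=\Omega+\Omega^{-1}-2I,\qquad S_0=K_0^{1/2}SK_0^{1/2}.$$

Elementary scalar inequalities give

$$\operatorname{tr}M\ge h/2,\quad \operatorname{tr}(\Omega-I)-\log|\Omega|\ge0.3\,h,\quad\|\Omega-I\|_F\le\sqrt h+h,\quad\|\Omega-I\|_*\le\sqrt{qh}+h.\tag{5}$$

Choose $\tau=\tau_n$ with $\sqrt{q/n}\ll\tau\ll\min(1,\kappa)$. Let $\Omega_\tau$ be $\Omega-I$ with its eigenvalues outside $[-\tau,\tau]$ replaced by zero.

**Lemma 6.5.** *The following hold under $P_w$ for every sequence of priors.*

*(a) For all $A,\epsilon>0$, $P_w\{h\le A\kappa^2,\ \|\Omega_\tau\|_F^2\le(2-\epsilon)\kappa^2\}\to0$. In particular, $P_w(h\ge\kappa^2)\to1$.*

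*(b) $\langle\Omega-I,S_0-I\rangle=-\kappa^2+o_P(h)$.*

*Proof.* A limit that holds for every sequence of priors holds uniformly over priors. We may therefore condition on $s$, rescale, and assume $s=0$.

Put $D=K-S^{-1}$ and $N=S^{-1}-K_0$. By (F1), $\|N\|=O_P(\sqrt{q/n})$ and $\|N\|_F^2=(1+o_P(1))\kappa^2$. Given $S$, the matrices $D$ and $\Sigma_0$ are independent. On $\mathcal O_1$, (F2) shows that the conditional means of $N$ and $S-\Sigma_0$ have spectral norm $O(\rho\sqrt{q/n})$. It also shows that their inner products with $D$ have conditional variances $O(\|D\|_*^2/n)$. Hence

$$|\langle D,N\rangle|+|\langle D,S-\Sigma_0\rangle|=o_P(\sqrt{q/n})\,\|D\|_*.\tag{6}$$

(a) Let $\mathcal L$ be the set of symmetric $L$ with $\|L\|_*\le R:=2A\kappa^2/\tau$. Note that $R=o(\sqrt q\,\kappa)$. By (F5), for any fixed $t>0$ this set has a $t\kappa$-net in Frobenius norm of log-cardinality $O(R^2q/\kappa^2)=o(d)$. Replacing $K$ by $K-L$ only translates $\mu$. Lemma 6.4 and a union bound therefore give

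$$\inf_{L\in\mathcal L}\|D-L\|_F^2\ge(1-o_P(1))\kappa^2.\tag{7}$$

Now work on $\{h\le A\kappa^2\}$. There $\|\Omega-I-\Omega_\tau\|_*\le h/\tau$. So with probability tending to one,

$$K_0^{1/2}\Omega_\tau K_0^{1/2}=D-L+N\quad\text{for some }L\in\mathcal L.$$

This identity gives $\|D\|_*=O_P(\sqrt q\,\kappa)$, so $\langle D,N\rangle=o_P(\kappa^2)$ by (6). Also $|\langle L,N\rangle|\le R\|N\|=o_P(\kappa^2)$. Expanding the squared norm and using (7) and $\|K_0-I\|=o_P(1)$ yields $\|\Omega_\tau\|_F^2\ge(2-o_P(1))\kappa^2$. The second assertion follows because $\|\Omega_\tau\|_F^2\le h$.

(b) The left side equals $\langle D,S-\Sigma_0\rangle+\langle N,S-\Sigma_0\rangle$. The second term is $-\operatorname{tr}\{S_0^{-1}(S_0-I)^2\}=-(1+o_P(1))\kappa^2$. By (5) and part (a),

$$\sqrt{q/n}\,\|D\|_*=O_P(\kappa\sqrt h+h+\kappa^2)=O_P(h).$$

Apply (6). ∎

### 6.2. Proof of Theorem 4.1

We first assume only $q=o(n)$. By (2),

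$$V=(nS+\Delta)^{1/2}K(nS+\Delta)^{1/2}\sim W_q(n',I)$$

independently of $(S,\Delta)$. So (F1) gives $\|\Sigma\|=O_P(1)(1+\|\Delta\|/n)$.

We claim that $\|\Delta\|\le O(1)+O_P(q)\|\Sigma\|$. For the matrix-$F$ prior, this follows from Section 3.2, (F1) and $(K+\Psi^{-1})^{-1}\preceq\Sigma$.

For a DSIW prior, let $\xi_i$ have the gamma law with shape $(\nu+q+1)/2$ and rate $K_{ii}/2$. By Assumption 1, given $\Sigma$ and $\delta_i>k$, the variable $\delta_i$ is stochastically smaller than $\xi_i$ conditioned to exceed $k$. That variable is in turn stochastically smaller than $k+\xi_i$, because $\xi_i$ has an increasing hazard rate. Since $1/K_{ii}\le\|\Sigma\|$, a union bound proves the claim.

The two bounds together give $\|\Delta\|=O_P(q)$, and hence $(nS+\Delta)/n'=S+O_P(q/n)$. Put $E_1=S_0-I$ and $E_2=V/n'-I$. These are independent, and expanding $V^{-1}$ gives

$$\Omega^{-1}-I=E_1-E_2+O_P(q/n).\tag{8}$$

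Let $H_0=\Sigma_0^{1/2}H\Sigma_0^{1/2}$ and $Z_i=\sqrt{n/2}\,\langle H_0,E_i\rangle/\|H_0\|_F$. By regularity,

$$\sqrt{n/2}\,\frac{\psi(\Sigma)-\psi(\Sigma_0)}{\|H_0\|_F}=Z_1-Z_2+O_P(\kappa).$$

After diagonalizing $H_0$, each $Z_i$ is a weighted sum of independent centred $\chi^2$ variables with at least $n-1$ degrees of freedom each. It therefore converges to $N(0,1)$. Moreover $Z_1$ is a function of $S$, and $Z_2$ is independent of $S$. If $\kappa\to0$, then

$$\Pi_S\{\psi(\Sigma)<\psi(\Sigma_0)\}=1-\Phi(Z_1)+o_P(1),$$

which is asymptotically uniform. ∎

### 6.3. Proof of Theorem 5.1(a)

Fix $\eta>0$. Here $\kappa\to\infty$. Write $S_0=G^TG/n$, where $G$ is an $n\times q$ standard Gaussian matrix, and define

$$J=\langle\Omega,S_0\rangle-\operatorname{tr}S_0+\kappa^2 .$$

By Lemma 6.5, there is $\epsilon_n\to0$ such that the event

$$\mathcal R=\{\|G\|\le2\sqrt n,\ \ h\ge\kappa^2,\ \ |J-\operatorname{tr}(\Omega-I)|\le\epsilon_nh\}$$

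has $P_w$-probability tending to one. Call $\Sigma_0$ *typical* if $P_{\Sigma_0}(\mathcal R^c)\le\epsilon_n$. After enlarging $\epsilon_n$, the typical values have $w_n$-probability tending to one.

Suppose that $\Sigma_0$ and $\Sigma_0'=\Sigma_0/(1+t)$ are typical, with

$$c_V(\Sigma_0)\ge\eta,\qquad c_P(\Sigma_0')\ge\eta,\qquad 0<t\le q/(48n).$$

We show that $t=O(n^{-1/2})$. Primes mark quantities defined from $\Sigma_0'$.

By Lemma 6.3 and (5), for large $n$ each of the events

$$\mathcal E=\mathcal R\cap\{J\ge h/4\},\qquad\mathcal E'=\mathcal R'\cap\{J'\le\kappa^2/20,\ \|\Omega'-I\|_F\le C_1\kappa\}$$

has probability at least $\beta/2$. For $\mathcal E'$ we used $h'\le\|\Omega'-I\|_F^2$.

The set of $G$ at which $\mathcal E$ has posterior probability at least $\beta/4$ thus has Gaussian measure at least $\beta/4$. The same holds for $\mathcal E'$. By (F4), we can pick $G$ and $G'$ from these two sets with $\|G-G'\|_F\le C$. Then $\Gamma=S_0'-S_0$ satisfies $\|\Gamma\|_F\le C/\sqrt n$.

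Take any $K$ and $K'$ in the two posterior events. Direct expansion gives

$$\langle K'-K,S'-S\rangle=\frac t{1+t}\Big\{\langle\Omega,S_0\rangle-(1+t)\langle\Omega',S_0'\rangle\Big\}+\Big\langle(1+t)\Omega'-\frac\Omega{1+t},\Gamma\Big\rangle.\tag{9}$$

For the first term, note that

$$\langle\Omega,S_0\rangle-\langle\Omega',S_0'\rangle=J-J'-\operatorname{tr}\Gamma\ge h/6,\qquad t\langle\Omega',S_0'\rangle\le4tq\le h/12 .$$

So the first term is at least $th/13$. For the second, (5) gives

$$\Big\|(1+t)\Omega'-\frac\Omega{1+t}\Big\|_F\le2C_1\kappa+\sqrt h+h+2t\sqrt q\le Ch .$$

So the second term is at least $-C_2h/\sqrt n$, for a constant $C_2>0$ not depending on $n$ or $t$.

If $t\ge26C_2/\sqrt n$, then (9) is at least $C_2\kappa^2/\sqrt n$. For large $n$ this contradicts Lemma 6.1. Hence $t<26C_2/\sqrt n$.

Finally, fix $\Sigma_1$ in (3). Consider the set of $s\in[0,\rho]$ for which $e^s\Sigma_1$ is typical and has $c_V\ge\eta$ and $c_P\ge\eta$. We have shown that its intersection with any interval of length $q/(100n)$ has diameter $O(n^{-1/2})$. Since $\rho\gg q/n$, its relative Lebesgue measure is $O(\sqrt n/q)\to0$, uniformly in $\Sigma_1$. Integrating over $\Sigma_1$ completes the proof. ∎

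### 6.4. Proof of Theorem 5.1(b)

Suppose that along a subsequence $c_V,c_P\ge\eta$ at every $\Sigma_0$. We use the group $\mathcal T$ of lower triangular matrices with positive diagonal, as in the minimax argument of James and Stein (1961).

Write $\Sigma_0=LL^T$ and $S=TT^T$ with $L,T\in\mathcal T$. Then $T=LZ$, where $nZZ^T\sim W_q(n,I)$. By Bartlett's decomposition, the law of $Z$ satisfies (F4) with $a=n$. Put $\Theta=T^TKT$. Then $\Omega$ has the same eigenvalues as $L^TKL=Z^{-T}\Theta Z^{-1}$, so

$$\operatorname{tr}\Omega=\langle\Theta,(Z^TZ)^{-1}\rangle,\qquad|\Theta|=|\Omega|\,|ZZ^T| .$$

The group $\mathcal T$ is solvable, hence amenable. By Reiter's condition, for any compact $\mathcal K\subset\mathcal T$ there is a law for $L$ such that $LR$ and $L$ are within $1/n$ in total variation for all $R\in\mathcal K$ (Bondar and Milnes, 1981). Draw $L$ from such a law, with $\mathcal K$ sufficiently large. This has two consequences, each up to $o(1)$ in total variation. First, $Z$ is independent of $(T,\Theta)$. Second, for one prescribed $R_0\in\mathcal T$, the matrix $TR_0$ has the law of $T$.

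Let $D=E(Z^TZ)^{-1}$. It is diagonal by sign symmetry. Its $i$th entry is the difference between the expected traces of the inverses of the leading $i\times i$ and $(i-1)\times(i-1)$ blocks of $ZZ^T$. Thus

$$D_{ii}=\frac{n(n-1)}{(n-i)(n-i-1)},\qquad I\preceq D\preceq CI .$$

We have $P\{\|Z^{-1}\|\ge ren/(n-q+1)\}\le r^{-(n-q+1)}$ for $r\ge1$ (Halko, Martinsson and Tropp, 2011), so $E\|Z^{-1}\|^6=O(1)$. By (F4), $\operatorname{Var}\{b^T(Z^TZ)^{-1}b\}=O(1/n)$ for unit vectors $b$. Decomposing $\Theta$ spectrally and using the approximate independence, we get

$$\operatorname{tr}\Omega=(1+o_P(1))\langle\Theta,D\rangle.\tag{10}$$

Also $\log|ZZ^T|=\sum_{i\le q}\log\{(n-i+1)/n\}+O_P(1)$. Therefore $q^{-1}\log(|D|\,|ZZ^T|)\ge\gamma/2-o_P(1)$.

Define

$$\begin{aligned}\mathcal A&=\big\{T:\Pi_S\{\langle\Theta,D\rangle\ge(1+\gamma/3)q\}\ge\beta/4\big\},\\ \mathcal B&=\big\{T:\Pi_S\{\langle\Theta,D\rangle\le(1+\gamma/6)q\}\ge\beta/4\big\}.\end{aligned}$$

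Lemma 6.3(a) and the inequality $\langle\Theta,D\rangle\ge q(|\Theta||D|)^{1/q}$ give $P(T\in\mathcal A)\ge\beta/4$. Lemma 6.3(b) and (10) give $P(T\in\mathcal B\mid L)\ge\beta/4$ with probability tending to one.

Apply (F4) given $L$, and use $\|Z^{-1}\|=O_P(1)$. With probability at least $1-\beta/7$, there is then a lower triangular $\Gamma$ with $\|\Gamma\|\le C/\sqrt n$ and $T(I+\Gamma)\in\mathcal B$. The same holds for $TR_0$ with probability at least $1-\beta/6$, where $R_0=I-tD$ and $t>0$ is a small constant depending only on $\gamma$.

Hence there are $T\in\mathcal A$ and $T'=TR\in\mathcal B$ with $R=(I-tD)(I+\Gamma)$. For $K$ and $K'$ in the two posterior events,

$$\begin{aligned}\langle K'-K,S'-S\rangle&=\langle\Theta',I-R^{-1}R^{-T}\rangle-\langle\Theta,RR^T-I\rangle\\&\ge2t\langle\Theta-\Theta',D\rangle-\{C_\gamma t^2+O(n^{-1/2})\}\langle\Theta+\Theta',D\rangle .\end{aligned}$$

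On these events, $\langle\Theta-\Theta',D\rangle\ge c_\gamma\langle\Theta+\Theta',D\rangle\ge c_\gamma q$. For small $t$ the last display is therefore at least $cq$, which contradicts Lemma 6.1. ∎

### 6.5. Proof of Theorem 5.2

Let $M=K+\Sigma-2I$. If $\|\Sigma_0-I\|_F=O(n^{-1/2})$, the Kullback–Leibler divergences between $P_{\Sigma_0}$ and $P_I$ are bounded, so these laws are mutually contiguous. Write

$$\Sigma^{(t,j)}=\{I+t(e_1e_j^T+e_je_1^T)/\sqrt n\}^{-1}.$$

(a) Suppose that $q\ge c\sqrt n$ along a subsequence, and fix any sequence $j=j_n$. For fixed real $t$, put $\sigma=1+t/\sqrt n$ and $\Sigma_0=I+(\sigma-1)e_je_j^T$. Matching implies

$$P_{\Sigma_0}(\Sigma_{jj}<\sigma)\to1/2,\qquad P_{\Sigma_0}(1/K_{jj}\le\sigma)\to1/2 .$$

Since $1/K_{jj}\le\Sigma_{jj}$, the event $\{1/K_{jj}\le\sigma\le\Sigma_{jj}\}$ has vanishing probability. By contiguity, this also holds under $P_I$.

Matching at $I$ means that both $\Pi_S(K_{jj}<1)$ and $\Pi_S(K_{jj}\ge1)$ exceed $\beta$ with probability $1-2\beta-o(1)$. Lemma 6.2 then gives $K_{jj}-1=O_P(n^{-1/2})$ under $P_I$. Letting $t$ range over a fine finite grid, we conclude that $\Sigma_{jj}-1/K_{jj}=o_P(n^{-1/2})$. Hence

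$$M_{jj}=(\Sigma_{jj}-1/K_{jj})+(K_{jj}-1)^2/K_{jj}=o_P(n^{-1/2}).$$

This holds for every sequence $j$, so it also holds for $j$ drawn uniformly from $\{2,\dots,q\}$.

Write $K-I=A+A'$, where $A$ is the spectral part belonging to eigenvalues of $K$ above $2$. Then $0\preceq A\preceq2M$ and $(A')^2\preceq2M$. Thus

$$|A_{1j}|\le2\sqrt{M_{11}M_{jj}},\qquad\sum_j(A'_{1j})^2\le2M_{11}.$$

Since $q\ge c\sqrt n$, it follows that $K_{1j}=o_P(n^{-1/2})$ for the random index. So some deterministic sequence $j$ has $P_I(K_{1j}\ge n^{-1/2})\to0$. By contiguity, $\Pi_S(K_{1j}<n^{-1/2})\to1$ in probability under $\Sigma^{(1,j)}$. The true value there is $n^{-1/2}$, which contradicts matching.

(b) Fix $t\ge2$ and let

$$\mathcal F_j=\{\Sigma_{11}\le1+n^{-1/2},\ \ K_{11}<1+tn^{-1/2},\ \ K_{1j}>n^{-1/2}\}.$$

If $\|K\|\le2$, then $\sum_{j\ge2}K_{1j}^2\le2M_{11}$. In that case at most $2(t+1)\sqrt n=o(q)$ of the events $\mathcal F_j$ occur. By consistency, some sequence $j$ has $P_I(\mathcal F_j)\to0$. By contiguity, $\Pi_S(\mathcal F_j)\to0$ in probability under $\Sigma_0=\Sigma^{(t,j)}$.

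Under this $\Sigma_0$, the true values of the three entries are $(1-t^2/n)^{-1}$, $1$ and $t/\sqrt n$. Suppose that all three intervals cover. For large $n$, the first condition in $\mathcal F_j$ then has posterior probability at least $\alpha/2$. By Lemma 6.2, outside an event of probability $C/t$, each of the other two conditions fails with posterior probability below $\alpha/8$. Thus $\Pi_S(\mathcal F_j)\ge\alpha/4$.

Simultaneous coverage therefore has probability at most $C/t+o(1)$, where $C$ does not depend on $t$. Let $t\to\infty$ slowly. ∎

### 6.6. Proof of Theorem 5.3

The sum in the theorem equals $2+x^TMx$. On $\{h>A\kappa^2\}$, (5) and (F3) give

$$P(x^TMx\le2q/n\mid\Omega)\le CA^{-1/2}+o(1).$$

On $\{h\le A\kappa^2\}$, Lemma 6.5(a) gives $\|\Omega_\tau\|_F^2\ge(2-\epsilon/2)\kappa^2$ with probability tending to one. We also have $M\succeq\Omega_\tau^2/(1+\tau)$. Given $\Omega$, the variable $x^T\Omega_\tau^2x$ has mean $\|\Omega_\tau\|_F^2/q$ and variance at most $2\tau^2\|\Omega_\tau\|_F^2/q^2$. Since $\tau=o(\kappa)$, Chebyshev's inequality gives $x^TMx\ge(2-\epsilon)q/n$ with probability tending to one. Let $A\to\infty$.

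For sharpness, note that $M=(\Omega^{-1}-I)\Omega(\Omega^{-1}-I)$. The expansion (8), fact (F1), and the independence and orthogonal invariance of $E_1$ and $E_2$ give $x^TMx=(2+o_P(1))q/n$. ∎

### 6.7. Proof of Theorem 5.4

Work under $P_w$, so that $\Sigma_0\in\mathcal C$ with probability tending to one. Define

$$a=\sqrt{n/2}\,(u^T\Sigma u-1),\qquad b=\sqrt{n/2}\,(v^TKv-1),\qquad Z=\sqrt{n/2}\,(x^TS_0x-1).$$

Given the data, $a-Z$ is asymptotically standard normal under $Q^V_u$.

For the precision, put $\xi=n/(x^TS_0^{-1}x)$. Then $\xi\sim\chi^2_{n-q+1}$ and $nx^TS_0x-\xi\sim\chi^2_{q-1}$. Since $q=o(n)$, we have $\{\xi-(n-q+1)\}/\sqrt{2n}=Z+o_P(1)$. Hence $b+Z$ is asymptotically standard normal under $Q_v^P$.

Put $r=(1-\epsilon)q/\sqrt{2n}$. By Theorem 5.3, $a+b\ge2r$ with probability tending to one. The posterior probabilities of $\{a-Z\ge r\}$ and $\{b+Z\ge r\}$ therefore sum to at least $1-o_P(1)$. Each of these events has probability $1-\Phi(r)+o_P(1)$ under its confidence distribution. It follows that

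$$e_V+e_P\ge2\Phi(r)-1-o(1)$$

for every sequence of priors. Letting $\epsilon\to0$ proves the lower bound.

The Geisser–Cornfield posterior is $IW(n+q-1,nS)$. It has $e_V=0$ and $e_P=\mathrm{TV}(\chi^2_{n+q-1},\chi^2_{n-q+1})$. By the local central limit theorem, this distance is $2\Phi(q/\sqrt{2n})-1+o(1)$. ∎

## 7. Discussion

Estimation and uncertainty quantification have different dimension thresholds in this model. The scale-mixed posteriors are consistent throughout $q=o(n)$, but they are simultaneously calibrated only for $q=o(\sqrt n)$, and no other prior is calibrated beyond that point. The obstacle is the use of a single posterior, since Section 3.3 gives exact intervals for each variance and each precision. When $q$ is comparable to $\sqrt n$ or larger, valid inference for an unstructured covariance matrix requires a prior adapted to the functional, or a separate frequentist correction.

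Several questions remain open. For the entries we have proved failure of matching and, for consistent posteriors, the coverage bound $2/3$. We do not know the best coverage attainable for them. Theorem 5.1(b) does not guarantee that the unfavourable matrix is well conditioned, and Theorem 5.1 as a whole uses the flat prior for $B$. The results also do not cover data-dependent priors, or parameter spaces restricted by sparsity or low rank.
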